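\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Finite simple groups as products of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W(k)$ be the least integer $w$ such that, in every finite non-abelian simple group whose exponent does not divide $k$, each element is a product of $w$ many $k$-th powers. Martinez and Zelmanov, and independently Saxl and Wilson, showed that $W(k)$ is finite. Guralnick and Tiep proved that $W(k)\leq 80k\sqrt{2\log_2k}+56$. We find the true maximal order of $W(k)$. Namely, $W(k)\leq c\sqrt{\log k}+O(\log\log k)$ with $c=\pi\sqrt{2/(3\log 3)}$, and equality holds for infinitely many $k$. We also show that the number of factors needed is bounded in terms of $\varepsilon$ alone for groups of order greater than $k^{\pi^2/3+\varepsilon}$, and that the exponent $\pi^2/3$ is best possible.
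\end{abstract}

\maketitle

\section{Introduction}

Every non-trivial conjugacy class of a finite non-abelian simple group $S$ generates $S$, and much work has gone into counting the factors that are needed. For groups of Lie type, a bound linear in the rank is due to Lawther and Liebeck \cite{ll} and to Ellers, Gordeev and Herzog \cite{egh}. Liebeck and Shalev \cite{ls} found the answer for every class up to a multiplicative constant. One of the main uses of such results is the Waring problem, which asks how many values of a given word are needed to express every element of $S$. Larsen, Shalev and Tiep \cite{lst} proved that two values of a non-trivial word suffice when $S$ is large enough in terms of the word. Without a condition on the size of $S$ there is no absolute bound, as Kassabov and Nikolov showed in \cite{kn}.

This article concerns the case of powers, with no condition on the size of $S$. If the exponent $\exp(S)$ does not divide $k$, let $w(S,k)$ be the least integer $w$ such that every element of $S$ has the form $x_1^kx_2^k\cdots x_w^k$. Put
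$$W(k)=\sup\{w(S,k) : S \text{ finite non-abelian simple},\ \exp(S)\nmid k\}.$$

Martinez and Zelmanov \cite{mz} and Saxl and Wilson \cite{sw} proved in the 1990s that $W(k)$ is finite. This raises the problem of how fast $W(k)$ grows. Guralnick and Tiep \cite{gt} obtained the explicit bound
$$W(k)\leq 80k\sqrt{2\log_2 k}+56,$$
and gave examples showing that $W$ is unbounded. We are not aware of a better general bound in the literature. Our first theorem determines the maximal order of $W(k)$, including the leading constant. Unmarked logarithms are natural, and we set
$$c=\pi\sqrt{\frac{2}{3\log 3}}=2.447\ldots.$$

\begin{maintheorem}\label{A}
For every $k\geq 3$,
$$W(k)\leq c\sqrt{\log k}+O(\log\log k).$$
For infinitely many $k$ there is a group $S=\mathrm{PSp}_n(3)$ with $\exp(S)\nmid k$ and
$$w(S,k)\geq c\sqrt{\log k}-O(\log\log k).$$
In particular, $\limsup_{k\to\infty}W(k)/\sqrt{\log k}=c$.
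\end{maintheorem}

\noindent The second theorem says how large a group can be if it needs many factors.

\begin{maintheorem}\label{B}
For every $\varepsilon>0$ there is a constant $C(\varepsilon)$ such that $w(S,k)\leq C(\varepsilon)$ whenever $\exp(S)\nmid k$ and $|S|>k^{\pi^2/3+\varepsilon}$. This becomes false if $\pi^2/3$ is replaced by any smaller number.
\end{maintheorem}

Section~\ref{known} collects the results that we quote. Section~\ref{small} treats products of conjugates of an element of bounded support in a classical group. In Section~\ref{large} we show that $k$ must be very large if $w(S,k)$ is large. The upper bounds are deduced in Section~\ref{upper}, and the examples which complete both proofs are in Section~\ref{lower}. We use the classification of finite simple groups.

\begin{remark}
No growing lower bound can hold for all $k$, since $W(k)\leq 2$ when $k$ is a prime power \cite{gm}. However, the examples of Section~\ref{lower} are dense enough to give, for all $k$,
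$$\Big(\frac c3-o(1)\Big)\sqrt{\log k}\ \leq\ \max_{j\leq k}W(j)\ \leq\ (c+o(1))\sqrt{\log k}.$$
\end{remark}

\begin{remark}
Guralnick and Tiep \cite{gt} also showed that $w(S,k)\leq 2$ when $|S|\geq k^{8k^2}$. Theorem~\ref{B} gives the exact threshold when $2$ is relaxed to a constant.
\end{remark}

\subsection{Notations}
Constants implied by $O(\cdot)$ are absolute. A \emph{classical group of dimension $n$ over $\F_q$} is a simple group $S$ of the form $\mathrm{PSL}_n(q)$, $\mathrm{PSU}_n(q)$, $\mathrm{PSp}_n(q)$ or $\mathrm{P}\Omega^{\epsilon}_n(q)$, where in the last case $q$ is odd if $n$ is odd. Its natural module $V$ has dimension $n$ over $F$, where $F=\F_{q^2}$ in the unitary case and $F=\F_q$ otherwise.

In the \emph{linear case} we put $I=\mathrm{GL}(V)$. In the remaining, \emph{isometric}, cases $I$ is the full isometry group of a non-degenerate form $B$, or of a quadratic form $Q$ with non-degenerate polar form $B$. The form $B$ is linear in its first argument, and $B(w,v)=\eta\overline{B(v,w)}$ with $\eta=\pm1$. The bar is trivial outside the unitary case. We write $G=[I,I]$, so that $S=G/Z(G)$ and $Z(G)$ consists of the scalars in $G$.

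For $g\in I$ put
$$m(g)=\rk(1-g),\qquad \supp(g)=\min_{\lambda\in\overline F}\rk(g-\lambda).$$
We have $m(gh)\leq m(g)+m(h)$. The \emph{support} $\supp(g)$ does not change when $g$ is multiplied by a scalar, so it is also defined on $S$.

The notation $V=U\perp U'$ stands for a direct sum in the linear case, and for an orthogonal direct sum in the isometric cases. The groups $I(U)$ and $G(U)$ are defined like $I$ and $G$. They are viewed as subgroups of $I$ acting trivially on $U'$.

\section{Known results and some general observations}\label{known}

We need three results on conjugacy classes.

\begin{theorem}[\cite{ll}, \cite{egh}]\label{rank}
There is an absolute constant $d$ with the following property. If $S$ is a finite simple group of Lie type of untwisted rank $r$ and $1\neq y\in S$, then every element of $S$ is a product of at most $dr$ conjugates of $y^{\pm1}$.
\end{theorem}

\begin{theorem}[Theorem 1.1, \cite{ls}]\label{LS}
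There is an absolute constant $d'$ such that, for every non-trivial conjugacy class $X$ of a finite non-abelian simple group $S$, we have $X^t=S$ for all $t\geq d'\log|S|/\log|X|$.
\end{theorem}

\begin{theorem}[a weak form of Lemma 3.4, \cite{ls99}]\label{size}
There is an absolute constant $d''>0$ with the following property. If $S$ is a classical group of sufficiently large dimension $n$ over $\F_q$, and $y\in S$ has prime order and support $s$, then $|y^S|\geq q^{d''ns}$.
\end{theorem}

\noindent They apply to our problem for the following reason.

\begin{observation}\label{obs}
The set of $k$-th powers in $S$ contains $1$, and is closed under conjugation and under taking integer powers. In particular, if $\exp(S)\nmid k$, then some $k$-th power has prime order.
\end{observation}

\noindent A classical group satisfies $|S|\leq q^{n^2}$. Using Theorem~\ref{rank} for bounded $n$, and Theorems~\ref{LS} and~\ref{size} otherwise, we obtain:

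\begin{corollary}\label{crude}
There is an absolute constant $C_1\geq 1$ such that, if a classical group $S$ of dimension $n$ contains a $k$-th power of prime order and support $s$, then $w(S,k)\leq C_1n/s$.
\end{corollary}

We use Witt's extension theorem and the following standard facts (see \cite{ta}). If $V=U\perp U'$ and $\dim U\geq 13$, then
\begin{equation}\label{standard}
I=G\cdot I(U),\qquad G\cap I(U)=G(U),
\end{equation}
and every normal subgroup of $I(U)$ either consists of scalars on $U$ or contains $G(U)$.

\begin{lemma}\label{local}
Let $h_1,h_2\in I$ with $m(h_1)+m(h_2)\leq t$. Then there is a decomposition $V=U\perp U'$ with $\dim U\leq 2t$ and $h_1,h_2\in I(U)$.
\end{lemma}

\begin{proof}
Let $H$ be the common fixed space of $h_1$ and $h_2$, and let $M=(1-h_1)V+(1-h_2)V$. Choose a complement $U'$ to $H\cap M$ in $H$. It has codimension at most $2t$ in $V$. In the linear case let $U$ be a complement to $U'$ containing $M$. In the isometric cases $H=M^\perp$, so $H\cap M$ is the radical of $H$. Thus $U'$ is non-degenerate, and we take $U=(U')^\perp$.
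\end{proof}

\noindent We may always enlarge $U$ by transferring to it summands of $U'$ of dimension at most $2$.

Next we recall some arithmetic. Let $\Phi_d$ be the $d$-th cyclotomic polynomial and $\phi$ Euler's function. Let $\Phi_d^*(q)$ be the largest divisor of $q^d-1$ that is coprime to $q^i-1$ for all $1\leq i<d$. For fixed $q$ these numbers are pairwise coprime. For $d\geq3$ the quotient $\Phi_d(q)/\Phi_d^*(q)$ is $1$ or a prime divisor of $d$ (see \cite{glnp}). The M\"obius product formula for $\Phi_d$, together with $\prod_{i\geq1}(1-2^{-i})>1/4$, gives $q^{\phi(d)}/4\leq\Phi_d(q)\leq 4q^{\phi(d)}$. Hence
\begin{equation}\label{cyc}
\Phi_d(q)\leq 4q^{\phi(d)}\quad(d\geq1),\qquad\quad \Phi_d^*(q)\geq \frac{q^{\phi(d)}}{4d}\quad (d\geq3).
\end{equation}
Finally, Mertens' estimate for $\sum\phi(d)$ splits as follows, each sum having error $O(x\log x)$:
\begin{equation}\label{mertens}
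\sum_{\substack{d\leq x\\ d\ \mathrm{odd}}}\phi(d)\sim\frac{2x^2}{\pi^2},\qquad
\sum_{\substack{d\leq x\\ d\equiv 2\ (\mathrm{mod}\ 4)}}\phi(d)\sim\frac{x^2}{2\pi^2},\qquad
\sum_{\substack{d\leq x\\ 4\mid d}}\phi(d)\sim\frac{x^2}{2\pi^2}.
\end{equation}

\subsection{Outline of the argument}
Only classical groups of large dimension $n$ can have large $w(S,k)$, and then every $k$-th power of prime order has small support. This forces $k$ to be divisible by essentially all the numbers $\Phi_d^*(q)$ that divide $|S|$. So $\log k$ is at least an explicit multiple of $n^2\log q$. Corollary~\ref{crude} then gives the right order of growth, but not the constant $c$. For that we replace $C_1n/s$ by $n/s+O(1)$ when $q$ and $s$ are bounded. Comparing the families, the worst case turns out to be $q=3$.

\section{Products of conjugates of an element of bounded support}\label{small}

The aim of this section is the following result.

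\begin{proposition}\label{cover}
For every prime power $q$ and every $s\geq1$ there is a constant $K(q,s)$ with the following property. If $S$ is a classical group of dimension $n$ over $\F_q$ and $y\in S$ has support $s$, then every element of $S$ is a product of at most $n/s+K(q,s)$ conjugates of $y^{\pm1}$.
\end{proposition}

Results of this kind for reflections and transvections go back to Dieudonn\'e \cite{di}. For linear groups see also Lev \cite{lev} and Cooke \cite{co}. We remove one factor at a time by Wedderburn's rank reduction \cite{we}, which for isometries is the factorization attached to Wall's form \cite{wa}. What has to be added is that the factor can be taken from a prescribed class, and that the process does not get stuck.

Throughout this section, $u\in I$ satisfies $m(u)=s$, and $R=4s^2+2$.

\begin{definition}
For $g\in I$ and $\mu\in F$, let $\rho_\mu(g)=\rk\big((g-\mu)(1-g)\big)$. We call $g$ \textbf{admissible} if $\rho_\mu(g)\geq R$ for every $\mu\in F$.
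\end{definition}

\begin{lemma}\label{step}
Let $g\in I$ be admissible, with $m(g)\geq 2R+4s$. Then there is an $I$-conjugate $u'$ of $u$ such that $g'=gu'^{-1}$ is admissible and $m(g')=m(g)-s$.
\end{lemma}

\begin{proof}
Put $A=1-g$ and $m=m(g)$. Choose $v_1,\dots,v_s\in V$ independently and uniformly at random, and let $a_j=Av_j$. In the isometric cases let $\varphi_i=B(\,\cdot\,,a_i)$. In the linear case let $\varphi_i=f_iA$, where $f_1,\dots,f_s\in V^*$ are further independent uniform elements. In all cases the $a_j$ are independent and uniform in $AV$, and the $\varphi_i$ are independent and uniform in the annihilator of $\ker A$. Both of these spaces have dimension $m$. Form the $s\times s$ matrices
$$X=(\varphi_i(v_j)),\qquad Y=(\varphi_i(a_j)).$$

We attach similar data to $u$. Choose $e_1,\dots,e_s\in V$ such that the vectors $b_j=(1-u)e_j$ form a basis of $(1-u)V$. Let $\psi_1,\dots,\psi_s$ be a basis of the annihilator of $\ker(1-u)$, taking $\psi_i=B(\,\cdot\,,b_i)$ in the isometric cases. Put $X_0=(\psi_i(e_j))$ and $Y_0=(\psi_i(b_j))$. Then $X_0$ is invertible and
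\begin{equation}\label{model}
(1-u)w=\sum_{i,j}(X_0^{-1})_{ji}\,\psi_i(w)\,b_j\qquad(w\in V).
\end{equation}
Let $E$ be the event that $X=X_0$ and, in the linear case, also $Y=Y_0$.

\medskip
\textbf{\underline{Step 1}:} \emph{The event $E$ has probability at least $\frac12|F|^{-2s^2}$.}

Let $p$ be the characteristic and $\Tr\colon F\to\F_p$ the trace. The event $E$ prescribes $N\leq2s^2$ matrix entries. Let $P$ be the trace of a non-trivial $F$-linear combination of these entries. Then $P$ is an $\F_p$-quadratic form on the sample space. We claim that its polar form has rank at least $R[F:\F_p]$. Note that by admissibility,
\begin{equation}\label{pencil}
\rk\big((\alpha g+\beta)A\big)\geq R\qquad\text{for all }(\alpha,\beta)\in F^2\setminus\{(0,0)\}.
\end{equation}

In the linear case $P=\Tr\sum_{i,j} f_i\big((c_{ij}+d_{ij}A)Av_j\big)$. Pick $i,j$ with $(c_{ij},d_{ij})\neq(0,0)$. The polar form pairs the coordinates $f_i$ and $v_j$ by $\Tr f_i((c_{ij}+d_{ij}A)Av_j)$, and the claim follows from \eqref{pencil}.

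In the isometric cases $P=\Tr\sum_{i,j} c_{ij}B(v_j,Av_i)$. Pick $i,j$, possibly equal, with $c_{ij}\neq0$. On a vector $v$ in coordinate $j$ and a vector $w$ in coordinate $i$, the polar form takes the value
$$\Tr\big(c_{ij}B(v,Aw)+c_{ji}B(w,Av)\big)=\Tr B\big(g^{-1}(\eta\,\overline{c_{ji}}\,g-c_{ij})Av,\ w\big).$$
Here we used $B(v,Aw)=-B(g^{-1}Av,w)$. The claim again follows from \eqref{pencil}.

By the usual bound for quadratic Gauss sums, the mean of $e^{2\pi\sqrt{-1}P/p}$ has absolute value at most $|F|^{-R/2}=|F|^{-2s^2-1}$. Fourier inversion on $F^N$ now gives
$$\Pr(E)\geq|F|^{-N}\big(1-|F|^{N-2s^2-1}\big)\geq\tfrac12|F|^{-2s^2}.$$

\medskip
\textbf{\underline{Step 2}:} \emph{Each outcome in $E$ yields a conjugate $u'$ of $u$ with $m(gu'^{-1})=m-s$.}

Let $H=\bigcap_i\ker\varphi_i$. Since $X$ is invertible, $V=\langle v_1,\dots,v_s\rangle\oplus H$. As $\ker A\subseteq H$, the $a_j$ are linearly independent. Define $u'$ by
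$$(1-u')w=\sum_{i,j}(X^{-1})_{ji}\,\varphi_i(w)\,a_j.$$
Thus $u'$ is the identity on $H$, and $u'v_j=gv_j$ for all $j$. By \eqref{model}, we have $u'=huh^{-1}$ for any $h\in I$ such that $hb_j=a_j$ and $\varphi_ih=\psi_i$ for all $i,j$. We show that such an $h$ exists.

In the isometric cases, since $g$ is an isometry,
$$B(a_j,a_i)=B(v_j,a_i)+B(a_j,v_i)=X_{ij}+\eta\overline{X_{ji}}.$$
In the orthogonal case we also have $Q(a_j)=B(v_j,a_j)=X_{jj}$. The same formulas hold for the $b_j$ and $X_0$. So $b_j\mapsto a_j$ is an isometry of subspaces, and Witt's theorem extends it to $h\in I$. The identities $\varphi_ih=\psi_i$ are then automatic.

In the linear case consider the surjections $\psi=(\psi_i)$ and $\varphi=(\varphi_i)$ from $V$ to $F^s$. Since $Y=Y_0$, we have $\psi(b_j)=\varphi(a_j)$. So $b_j\mapsto a_j$ carries $\langle b_1,\dots,b_s\rangle\cap\ker\psi$ onto $\langle a_1,\dots,a_s\rangle\cap\ker\varphi$. Extend this restriction to an isomorphism $\ker\psi\to\ker\varphi$. Finally take a basis of a complement to the span of the $\psi(b_j)$ in $F^s$, and send a $\psi$-preimage of each basis vector to a $\varphi$-preimage. Together these assignments define $h$.

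Put $g'=gu'^{-1}$. Then $1-g'=(u'-g)u'^{-1}$, and $u'-g$ kills each $v_j$ and agrees with $A$ on $H$. Hence $(1-g')V=AH$, which has dimension $m-s$.

\medskip
\textbf{\underline{Step 3}:} \emph{For some outcome in $E$, the element $g'$ is admissible.}

Let $L=\langle a_1,\dots,a_s\rangle$ and $D_\mu=(g-\mu)A$. For every $z\in V$ we have $u'^{-1}z\equiv z$ modulo $L$. Therefore $(g'-\mu)z\equiv(g-\mu)z$ modulo $gL$. Letting $z$ range over $(1-g')V=AH$, we get
\begin{equation}\label{drop}
\rho_\mu(g')\geq\dim\big((D_\mu H+gL)/gL\big)\geq\rho_\mu(g)-2s.
\end{equation}
So we need only consider those $\mu$ with $\rho_\mu(g)<R+2s$. There is at most one such $\mu$, because $D_\mu-D_\nu=(\nu-\mu)A$ has rank $m\geq 2R+4s$ when $\nu\neq\mu$. If there is none we are done. Otherwise fix it, and put $\rho=\rho_\mu(g)$.

The middle term of \eqref{drop} equals $\rho$, which is at least $R$, provided that
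$$H+\ker D_\mu=V\qquad\text{and}\qquad D_\mu V\cap gL=0.$$
If the first condition fails, some non-trivial linear combination of the $\varphi_i$ lies in the annihilator of $\ker D_\mu$. If the second fails, some non-trivial linear combination of the $a_j$ lies in the $g$-invariant space $D_\mu V$. Each of these two spaces has dimension $\rho$, while each such combination is uniform in a space of dimension $m$. So the probability that a condition fails is at most
$$2|F|^{s+\rho-m}\leq 2|F|^{-R-s}<\tfrac12|F|^{-2s^2}.$$
By Step 1, some outcome in $E$ satisfies both conditions.
\end{proof}

The next lemma provides an admissible element to start from.

\begin{lemma}\label{start}
Let $t=2R+4$ and $n\geq t+2$. Then every $g\in I$ can be written as $g=zg_0$, where $g_0\in I$ is admissible and $m(z)\leq5t$.
\end{lemma}

\begin{proof}
Write $V=U\perp U'$ with $\dim U=t$, taking $U$ hyperbolic in the isometric cases. We first find $g_1\in I(U')$ with $\rk(g-g_1)\leq4t$.

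In the linear case, the diagonal block of $g$ on $U'$ has nullity at most $t$. It can be made invertible by a change of rank at most $t$, and we call the result $g_1$. Then $\rk(g-g_1)\leq 3t$. In the isometric cases, $U+gU$ lies in a non-degenerate subspace of dimension at most $4t$. Witt's theorem in that subspace gives $z_1\in I$ which agrees with $g$ on $U$ and has $m(z_1)\leq 4t$. Take $g_1=z_1^{-1}g$.

The group $I(U)$ induces the full general linear group on some subspace of dimension $R+2$. So it contains an element $z_0$ with a cyclic subspace of that dimension. Every quadratic polynomial in $z_0$ has rank at least $R$. Hence $g_0=z_0g_1$ is admissible, and $\rk(g-g_0)\leq5t$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{cover}}]
By enlarging $K(q,s)$ we may assume that $n$ is large in terms of $s$. A preimage of $y$ in $G$ has an eigenvalue $\lambda$ whose eigenspace has dimension $n-s>n/2$. This eigenvalue equals all its Galois conjugates, so $\lambda\in F$. In the isometric cases the eigenspace is too large to be totally isotropic, so $\lambda\overline\lambda=1$. Thus the preimage is $\lambda u$, where $u\in I$ and $m(u)=s$. By Lemma~\ref{local} and \eqref{standard}, we have $I=G\cdot C_I(u)$. So every $I$-conjugate of $u$ is a $G$-conjugate.

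Let $g\in G$. Apply Lemma~\ref{start}, and then Lemma~\ref{step} as long as possible. We obtain
$$g=h\,u_j\cdots u_1,$$
where $j\leq n/s$, the $u_i$ are conjugates of $u$, and $m(h)$ is bounded in terms of $s$. Since $I/G$ is abelian, $h\in\langle u\rangle G$.

By Lemma~\ref{local}, $h$ and $u$ lie in some $I(U)$, where $\dim U$ is bounded in terms of $s$ and is at least $\max(13,s+1)$. By \eqref{standard}, $h\in\langle u\rangle G(U)$. This group is the normal closure of $u$ in $I(U)$, since $u$ is not scalar on $U$. Hence $h$ is a product of at most $|I(U)|$ conjugates of $u$, and $|I(U)|$ is bounded in terms of $q$ and $s$.

So $g$ is a product of $e\leq n/s+K(q,s)$ conjugates of $u$. The corresponding product of conjugates of $\lambda u$ is $\lambda^eg$. It lies in $G$, and therefore has the same image in $S$ as $g$.
\end{proof}

\section{Lower bound for $k$ when $w(S,k)$ is large}\label{large}

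We first dispose of the alternating groups. The following is known (see \cite[\S3]{gt}), and we include a short proof.

\begin{lemma}\label{alt}
If $n\geq 5$ and $\exp(A_n)\nmid k$, then $w(A_n,k)=O(1)$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Some prime power $r^b$ not dividing $k$ is the order of an element of $A_n$. Let $j=\lfloor n/r^b\rfloor$, and let $x$ be a product of $j$ disjoint $r^b$-cycles. If $x$ is odd, then $r=2$ and $j$ is odd, and we modify $x$. If $j\geq3$ we delete one cycle. If $j=1$, then $n\geq 2^b+2$ because $A_n$ has an element of order $2^b$, and we add a disjoint transposition.

Now $x\in A_n$ has order $r^b$ and $x^k\neq1$. So $y=x^{r^{b-1}}$ is a $k$-th power. It has order $r$ and moves $m\geq n/2$ points. Its centralizer in $S_n$ has order at most $(n-m)!\,n^{m/2}$. Hence $|y^{A_n}|\geq\frac12(\sqrt n/e)^m\geq n^{n/5}$, and Theorem~\ref{LS} applies.
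\end{proof}

Put $\kappa_0=3/(2\pi^2)$, so that $c=(\kappa_0\log3)^{-1/2}$. For a classical group $S$ let
$$\kappa=\begin{cases}2\kappa_0&\text{when $S$ is linear or unitary};\\ \kappa_0&\text{when $S$ is symplectic or orthogonal}.\end{cases}$$

\begin{proposition}\label{arith}
There are absolute constants $C_0$ and $C_2$ with the following property. If $\exp(S)\nmid k$ and $w(S,k)>C_0$, then $S$ is a classical group, say of dimension $n$ over $\F_q$, and
$$\log k\geq(\kappa n^2-C_2\,n\log n)\log q\geq\tfrac12\kappa n^2\log q.$$
\end{proposition}

\begin{proof}
By Theorem~\ref{rank} and Lemma~\ref{alt}, a large enough $C_0$ ensures that $S$ is classical and that $n$ exceeds any given absolute constant. We also take $C_0\geq3C_1$. For $d\geq3$ define $e(d)$ by the table below.
$$
\begin{array}{l|ccc}
 & d\text{ odd} & d\equiv2\ (\mathrm{mod}\ 4) & 4\mid d\\ \hline
\text{linear} & d & d & d\\
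\text{unitary} & 2d & d/2 & d\\
\text{symplectic or orthogonal} & 2d & d & d
\end{array}
$$

Some space of the same kind as $V$, of dimension $e(d)$, has an automorphism $t_d$ of order $\Phi_d^*(q)$ whose non-trivial powers fix no non-zero vector. It comes from multiplication in a finite field, as follows.
\begin{itemize}
\item In the linear case, use a Singer subgroup of $\mathrm{GL}_d(q)$.
\item In the unitary case with $d\equiv 2\pmod 4$, use the cyclic subgroup of order $q^{d/2}+1$ of $\mathrm{GU}_{d/2}(q)$. In the symplectic and orthogonal cases with $d$ even, use that of $\mathrm{Sp}_d(q)$ or $\mathrm O^-_d(q)$.
\item In the remaining cases, use a Singer subgroup of $\mathrm{GL}_{e(d)/2}(F)$ acting on a dual pair of totally singular subspaces.
\end{itemize}

We claim that $\Phi_d^*(q)$ divides $k$ whenever $d\geq 3$ and $e(d)\leq n-2$. The sum of $\lfloor(n-2)/e(d)\rfloor$ copies of the above space has dimension between $(n-2)/2$ and $n-2$. So it occurs as $U$ in a decomposition $V=U\perp U'$. Let $x\in I(U)$ act as $t_d$ on every copy. The primes dividing $\Phi_d^*(q)$ are odd and do not divide $q^2-1$. They are therefore coprime to $|I:G|$, and so $x\in G$.

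If the claim fails, then $x^k\neq1$. Let $y$ be a power of $x^k$ of prime order. Its fixed space is $U'$. Its other eigenvalues lie outside $F$, so by Galois conjugation each has multiplicity at most $n/2$. Thus $\supp(y)\geq(n-2)/2$. Corollary~\ref{crude} gives $w(S,k)\leq 3C_1$, a contradiction. This proves the claim.

The numbers $\Phi_d^*(q)$ are pairwise coprime, and $e(d)\leq n$ implies $d\leq2n$. By \eqref{cyc},
$$\log k\geq\Big(\sum_{d\geq3,\ e(d)\leq n-2}\phi(d)\Big)\log q-O(n\log n).$$
We evaluate the sum by \eqref{mertens}, one column of the table at a time. Up to $O(n\log n)$, it equals $n^2/\pi^2$ multiplied by
$$2+\tfrac12+\tfrac12=3,\qquad \tfrac12+2+\tfrac12=3,\qquad \tfrac12+\tfrac12+\tfrac12=\tfrac32$$
in the three rows respectively. In each row this is $\kappa n^2$, which gives the first inequality. The second holds because $n$ is large.
\end{proof}

\section{Upper bound for $W(k)$}\label{upper}

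We have $\kappa\log q\geq\kappa_0\log3$, except for symplectic and orthogonal groups over $\F_2$. For these groups we recover a factor of $2$ from the following lemma.

\begin{lemma}\label{two}
Let $S$ be $\mathrm{Sp}_n(2)$ or $\Omega_n^\pm(2)$ with $n\geq8$, and suppose that $\exp(S)\nmid k$. Then $S$ contains a $k$-th power of prime order and of support at least $2$.
\end{lemma}

\begin{proof}
An element $g\in S$ has support $1$ only if $m(g)=1$. In $\Omega_n^\pm(2)$ the number $m(g)$ is always even, so any $k$-th power of prime order will do.

Let $S=\mathrm{Sp}_n(2)$. If $k$ is odd, every involution is a $k$-th power, and we take the product of two distinct commuting transvections. If $k$ is even, it is enough to show that no transvection $t\colon v\mapsto v+B(v,a)a$ is a square. Suppose that $t=z^2$. Then $z$ commutes with $t$, so $za=a$. Choose $v$ with $B(v,a)=1$. Then $zv+z^{-1}v=z^{-1}(tv+v)=a$, and
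$$1=B(a,v)=B(zv,v)+B(z^{-1}v,v)=B(zv,v)+B(v,zv)=0,$$
a contradiction.
\end{proof}

\begin{proposition}\label{UB}
If $k\geq3$ and $\exp(S)\nmid k$, then $w(S,k)\leq c\sqrt{\log k}+O(\log\log k)$.
\end{proposition}

\begin{proof}
We may assume that $w(S,k)>C_0$, so that Proposition~\ref{arith} applies. Its second inequality gives $n\leq\sqrt{2\log k/(\kappa_0\log q)}$, and in particular $\log n=O(\log\log k)$. Its first inequality then gives
\begin{equation}\label{dim}
n\leq\sqrt{\frac{\log k}{\kappa\log q}}+O(\log\log k).
\end{equation}
Let $q_0=3^{2C_1^2}$.

\medskip
\textbf{\underline{Case I}:} Suppose that $q\geq q_0$. By Corollary~\ref{crude},
$$w(S,k)\leq C_1n\leq C_1\sqrt{\frac{2\log k}{\kappa_0\log q_0}}=c\sqrt{\log k}.$$

\medskip
\textbf{\underline{Case II}:} Suppose that $q<q_0$. Let $K$ be the largest of the constants $K(q,s)$ with $q<q_0$ and $s<2C_1$. This is an absolute constant. Let $y$ be a $k$-th power of prime order, with support $s$. If $s\geq2C_1$, then $w(S,k)\leq n/2$ by Corollary~\ref{crude}. Otherwise $w(S,k)\leq n/s+K$ by Proposition~\ref{cover}. So we always have $w(S,k)\leq n+K$, and we have $w(S,k)\leq n/2+K$ if $y$ can be chosen with $s\geq2$.

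If $\kappa\log q\geq\kappa_0\log3$, the first of these bounds and \eqref{dim} give the result. If not, Lemma~\ref{two} allows us to use the second, and \eqref{dim} gives
$$w(S,k)\leq\sqrt{\frac{\log k}{\kappa_0\log 16}}+O(\log\log k),$$
which is stronger than required.
\end{proof}

\section{Extremal examples and proofs of Theorems~\ref{A} and~\ref{B}}\label{lower}

Guralnick and Tiep \cite[\S3]{gt} gave examples of classical groups in which power words have unbounded width. The construction below is of the same kind. The choice of $\mathrm{PSp}_n(3)$ makes it match Proposition~\ref{UB}.

\begin{proposition}\label{LB}
Let $a\geq1$, $n=3^a+1$ and $S=\mathrm{PSp}_n(3)$. Let $D$ consist of the odd positive integers $d\leq n/2$ and the even positive integers $d\leq n$, and put
$$k=3^a\prod_{d\in D}\Phi_d(3).$$
Then $\exp(S)\nmid k$, $w(S,k)\geq n$, and $\log k\leq\kappa_0n^2\log3+O(n\log n)$.
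\end{proposition}

\begin{proof}
The estimate for $\log k$ follows from \eqref{cyc} and \eqref{mertens}. Write $k=3^ak'$, so that $3\nmid k'$. For every $j\leq n/2$, both $3^j-1$ and $3^j+1$ are products of numbers $\Phi_d(3)$ with distinct $d\in D$, and hence divide $k'$. The order of any eigenvalue of an element of $G=\mathrm{Sp}_n(3)$ divides one of these numbers. It follows that $x^{k'}$ is unipotent for every $x\in G$.

Write $x^{k'}=1+N$ with $N$ nilpotent. Then
$$x^k=(1+N)^{3^a}=1+N^{n-1},$$
so $m(x^k)\leq1$. If $x$ is a regular unipotent element of $G$, then $x$ and $x^{k'}$ each have a single Jordan block, and $x^k$ is a transvection. Hence $\exp(S)\nmid k$.

Finally let $g\in G$ act irreducibly on $V$, for example a generator of the cyclic subgroup of order $3^{n/2}+1$ used in Section~\ref{large}. Then $m(g)=m(-g)=n$. If the image of $g$ in $S$ is a product of $w$ many $k$-th powers, then $g$ or $-g$ is such a product in $G$. Since $m$ is subadditive, $w\geq n$.
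\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]
The upper bound is Proposition~\ref{UB}. For the pairs $(S,k)$ of Proposition~\ref{LB}, we have $c\sqrt{\log k}\leq n+O(\log n)$. Hence
$$w(S,k)\geq n\geq c\sqrt{\log k}-O(\log\log k),$$
and $k\to\infty$ as $a\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{B}}]
Suppose that $w(S,k)>C\geq C_0$. By Proposition~\ref{arith} and Corollary~\ref{crude}, $S$ is classical of dimension $n>C/C_1$. We have $|S|\leq q^{n^2}$ in the linear and unitary cases, and $|S|\leq q^{n(n+1)/2}$ otherwise. In all cases,
$$\log|S|\leq\frac{\pi^2}{3}\,\kappa\,n(n+1)\log q.$$
Proposition~\ref{arith} now gives
$$\log|S|\leq\Big(\frac{\pi^2}3+O\Big(\frac{\log n}{n}\Big)\Big)\log k.$$
So $|S|\leq k^{\pi^2/3+\varepsilon}$ if $C$ is large enough in terms of $\varepsilon$. This is the first assertion.

For the pairs of Proposition~\ref{LB},
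$$\log|S|=\big(\tfrac12+o(1)\big)n^2\log3\geq\Big(\frac{\pi^2}3-o(1)\Big)\log k,$$
while $w(S,k)\to\infty$. Hence the exponent $\pi^2/3$ cannot be lowered.
\end{proof}

\end{document}
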